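# How much mutual information can N samples certify?

Claude

*Autonomous unpublished manuscript*

**Abstract.** McAllester and Stratos showed that a distribution-free 99% lower confidence bound on mutual information, computed from $N\ge 50$ samples, is at most $2\ln N+5$ with probability at least $0.96$. We replace this one-sided worst-case statement by a two-sided statement for every distribution. Up to an additive constant, the largest value that can be certified under $P$ is $\mathbb E_P\min\{i(X;Y),2\ln N\}$, where $i$ is the information density. We determine the constant up to $o(1)$ when $i$ lies far below or far above $2\ln N$. The value is attained by an explicit confidence bound that evaluates a critic on all cross pairs of the sample. We also determine the worst-case ceiling to within $O(N^{-2})$. In particular, $2\ln N+5$ can be replaced by $2\ln N-1$, but not by $2\ln N-1.05$.

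## 1. Introduction

Logarithms are natural, and $\mathcal X,\mathcal Y$ are standard Borel spaces. For a distribution $P$ on $\mathcal X\times\mathcal Y$, write $P_\otimes=P_X\otimes P_Y$ and $I(P)=D(P\|P_\otimes)$. We observe $N\ge3$ independent samples $Z_i=(X_i,Y_i)$. Throughout, $n=N(N-1)$.

A possibly randomized statistic $B$ is **$\delta$-valid** if
$$Q^N\big(B>I(Q)\big)\le\delta\qquad\text{for every distribution }Q.$$
Fix $0<\delta<\beta<1$ and put $L=\ln(\beta/\delta)$. The **certifiable information** of $P$ is
$$C_N(P)=\sup\{t:\ \text{some $\delta$-valid $B$ has }P^N(B\ge t)\ge\beta\}.$$
Since $B=0$ is valid, $C_N(P)\ge0$.

### 1.1 Previous results

The main theorem of McAllester and Stratos [1, Theorem 1.1] says that for $N\ge50$, every $0.01$-valid $B$ and every $P$ satisfy $P^N(B\le2\ln N+5)\ge0.96$. It is derived from a ceiling of $\ln(2kN^2)$, with failure probability $\delta+1.01/k$, for entropy bounds that depend only on the type of the sample.

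Robertson and Koyejo [2, Theorem 3.3] extended the ceiling to $f$-mutual information and reduced the failure probability to $\delta+1/k$. At the confidence levels above, this gives $2\ln N+\ln68\approx 2\ln N+4.22$. This is the best previous ceiling I know of. Neither result depends on $P$, and neither is shown to be attained.

Standard variational estimators run into difficulty at $\ln N$, half the ceiling. InfoNCE never exceeds $\ln N$ [3, 4]. The Nguyen–Wainwright–Jordan (NWJ) estimator [5], with the optimal critic and $N$ independent negative samples, has variance at least $(e^I-1)/N$ [6].

Song and Ermon [7] give an objective that can reach the logarithm of the total number of negative samples, and they note that a data set contains quadratically many negative pairs. Their guarantee holds in expectation, for separately sampled negatives. They leave open whether the theoretical limit can be reached.

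### 1.2 New results

Let $r$ be the density of $P$ with respect to $P_\otimes$, with $r=\infty$ on a $P_\otimes$-null set carrying the singular part of $P$. Thus $\ln r$ is the information density. Define
$$J_N(P)=\mathbb E_P\min\{\ln r,\ 2\ln N\},\qquad \omega_N(P)=\mathbb E_P\min\{r/N^2,\ 1\}.$$
The quantity $J_N(P)$ is finite, because the negative part of $\ln r$ has mean at most $1/e$.

**Theorem 1 (every distribution).**

(a) There is a constant $c=c(\delta,\beta)$ such that, for all spaces, all $N\ge3$ and all $P$,
$$|C_N(P)-J_N(P)|\le c\left(\sqrt{\omega_N(P)}+\frac{\ln N}{\sqrt N}\right)\le 2c .$$

(b) Let $N\to\infty$, with $P$ allowed to depend on $N$. Then
$$C_N(P)=\begin{cases}J_N(P)+o(1)&\text{if }r/N^2\to0\text{ in $P$-probability},\\ J_N(P)-\ln(2L)+o(1)&\text{if }r/N^2\to\infty\text{ in $P$-probability}.\end{cases}$$

Section 6 shows that neither error term in (a) can be improved in order. It also shows that on the Gaussian benchmark of [1], the sample size needed to certify essentially all $I$ nats is $e^{(1/2+o(1))I}$.

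For the worst case we obtain a much finer answer. For real $m>N-1$, let
$$\pi(m)=\prod_{j=1}^{N-1}\Big(1-\frac jm\Big).$$
This function increases from $0$ to $1$. Let $M$ be the solution of $\pi(M)=\delta/\beta$.

**Theorem 2 (the worst-case ceiling).** Every $P$ satisfies $C_N(P)\le\ln M+1/M$. If $\mathcal X=\mathcal Y=[0,1]$ and $N\ge L(2\ln M+6)$, then
$$\Big|\sup_P C_N(P)-\ln M\Big|\le\frac1M .$$
For fixed $\delta,\beta$, the condition holds for all large $N$, and $M=N^2/(2L)+O(N)$.

**Corollary 3.** For $N\ge50$, every $0.01$-valid $B$ and every $P$ satisfy
$$P^N(B\le 2\ln N-1)\ge0.96 .$$
For each $N\ge50$, this statement is false with $2\ln N-1.05$ in place of $2\ln N-1$, even for deterministic $B$.

The main ingredient of Theorem 1 is the following inequality. It holds for an arbitrary critic $g$, for example one trained on separate data.

**Theorem 4 (an all-pairs confidence bound).** Let $0<\theta\le N/(40\ln(10N))$, and let $g:\mathcal X\times\mathcal Y\to[1/N,\ n/(2\theta)]$ be measurable. Put
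$$W=\prod_{i<j}\Big(1-\frac\theta n\big[g(X_i,Y_j)+g(X_j,Y_i)\big]\Big).$$
Then for every $Q$,
$$\ln\mathbb E_{Q^N}W\le\theta\big[I(Q)-1-\mathbb E_Q\ln g\big]+\frac{5\theta^2}{N}.\tag{1}$$
Consequently, for $\delta_1,\delta_2\in(0,1)$ and $R=\ln\frac{Nn}{2\theta}$, the statistic
$$B=\frac1N\sum_{i}\ln g(X_i,Y_i)+1+\frac{\ln(\delta_1W)}{\theta}-\frac{5\theta}N-R\sqrt{\frac{\ln(1/\delta_2)}{2N}}\tag{2}$$
is $(\delta_1+\delta_2)$-valid. Here $\ln0=-\infty$, and one may replace $B$ by $\max\{B,0\}$.

**Scope.** The bound that attains Theorem 1 is valid under every distribution, but its critic and parameters are chosen to suit $P$. Section 6 shows that such dependence on $P$ is unavoidable. Outside the two regimes of part (b), we determine $C_N(P)$ only to the accuracy of part (a).

**Standard tools.** We write $h_2$ for binary entropy. We use the Donsker–Varadhan inequality: for bounded measurable $f$,
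$$D(\mu\|\nu)\ge\mathbb E_\mu f-\ln\mathbb E_\nu e^f .$$
Put $\lambda(m)=\sum_{j=1}^{N-1}j/(m-j)$. From $x\le-\ln(1-x)\le x/(1-x)$ we get
$$\frac n{2m}\le-\ln\pi(m)\le\lambda(m)\le\frac n{2(m-N+1)},\qquad\text{and hence}\qquad \frac n{2L}\le M\le\frac n{2L}+N-1.\tag{3}$$

## 2. Upper bounds

We compare $P$ with a random empirical distribution. This sample–resample device is standard in distribution-free inference [8, 9]; see also [2]. To obtain a bound that depends on $P$, we resample only the part of $P$ where the information density is large.

**Lemma 5.** Let $B$ be $\delta$-valid and let $m\ge N$ be an integer. Put $\tau=P(r>N^2)$ and $\eta(\tau)=-\tau\ln\tau-2(1-\tau)\ln(1-\tau)$. Then $P^N(B>t)\le\delta/\pi(m)$ for each of
$$t=\ln m\qquad\text{and}\qquad t=J_N(P)+\tau\ln\frac m{N^2}+\eta(\tau).$$

*Proof.* Let $S$ be a measurable set with $s=P(S)>0$. Draw $V_1,\dots,V_m$ independently from $P(\cdot\mid S)$, and set
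$$Q_V=P(\cdot\cap S^c)+\frac sm\sum_{k=1}^m\delta_{V_k}.$$
To draw a point from $Q_V$, toss a coin $\xi$ of bias $s$ and independently choose a uniform index $k\le m$. Output $V_k$ if $\xi=1$, and a fresh draw from $P(\cdot\mid S^c)$ otherwise.

In $N$ draws, the $N$ indices are distinct with probability $\pi(m)$. Conditionally on this event, and averaging over $V$, the sample has law $P^N$. So if $I(Q_V)\le t$ for all $V$, then
$$\delta\ge\mathbb E_V\,Q_V^N(B>t)\ge\pi(m)\,P^N(B>t).$$

Taking $S=\mathcal X\times\mathcal Y$ gives $I(Q_V)\le\ln m$, which proves the first claim.

If $\tau=0$, then $I(P)=J_N(P)$ and the second claim follows from validity. Otherwise take $S=\{r>N^2\}$ and $P_0=P(\cdot\mid S^c)$, omitting the terms with $P_0$ if $\tau=1$. Since $I(X;Y)\le H(\xi)+I(X;Y\mid\xi)$,
$$I(Q_V)\le h_2(\tau)+\tau\ln m+(1-\tau)I(P_0).$$
Mutual information is the least divergence to a product measure, so
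$$(1-\tau)I(P_0)\le(1-\tau)D(P_0\|P_\otimes)=\mathbb E_P[\mathbf 1_{S^c}\ln r]-(1-\tau)\ln(1-\tau).$$
Finally, $\mathbb E_P[\mathbf 1_{S^c}\ln r]=J_N(P)-\tau\ln N^2$. ∎

For $m=\lfloor M\rfloor+1$ we have $\delta/\pi(m)<\beta$. Therefore
$$C_N(P)\le\ln(M+1),\qquad C_N(P)\le J_N(P)+\tau\ln\frac{M+1}{N^2}+\eta(\tau).\tag{4}$$

## 3. Proof of Theorem 4

To first order, $-\theta^{-1}\ln W$ is the average of $g$ over the $n$ cross pairs, so (2) resembles the NWJ estimator. The difficulty is that this average can fall far below $\mathbb E_{Q_\otimes}g$ with constant probability. A set of $x$ of mass $1/N$ may dominate the expectation and yet be missed by the sample.

We handle this by scaling down the heavy rows and columns of $g$. The scaling is used only in the analysis. Its cost is covered by the slack that those same rows and columns create in the NWJ bound.

### 3.1 Two lemmas

The first lemma is a capped version of Sinkhorn scaling [10].

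**Lemma 6.** Let $g$ be measurable with $0<\inf g\le\sup g\le G$, and let $0<T\le G$. There are measurable $a:\mathcal X\to[T/G,1]$ and $b:\mathcal Y\to[T/G,1]$ with the following property. Put
$$\tilde g(x,y)=a(x)b(y)g(x,y),\qquad d_1(x)=\int\tilde g(x,y)\,dQ_Y(y),\qquad d_2(y)=\int\tilde g(x,y)\,dQ_X(x).$$
Then $d_1,d_2\le T$ everywhere. Moreover, $d_1=T$ wherever $a<1$, and $d_2=T$ wherever $b<1$.

*Proof.* Define
$$F_1(b)(x)=\min\Big\{1,\frac{T}{\int g(x,y)b(y)\,dQ_Y(y)}\Big\},$$
and define $F_2(a)(y)$ symmetrically. Both maps reverse order and send $[T/G,1]$-valued functions to $[T/G,1]$-valued functions.

Set $b_0=1$, $a_k=F_1(b_k)$ and $b_{k+1}=F_2(a_k)$. Since $b_1\le b_0$, induction shows that $b_k$ decreases and $a_k$ increases pointwise. By dominated convergence, the limits satisfy $a=F_1(b)$ and $b=F_2(a)$. Thus $d_1(x)=\min\{\int g(x,y)b(y)\,dQ_Y(y),\,T\}$, and this equals $T$ when $a(x)<1$. The same holds for $d_2$. ∎

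The second lemma is an inequality of Janson type for independent vertex variables. The proof adapts the differentiation argument of [11].

**Lemma 7.** Let $Z_1,\dots,Z_N$ be i.i.d., and let $k$ be a symmetric measurable kernel with values in $[0,1]$. Suppose that $w(z):=\mathbb E\,k(z,Z_1)\le\frac1{5(N-1)}$ for all $z$. Then, with $k_{ij}=k(Z_i,Z_j)$,
$$\ln\mathbb E\prod_{i<j}(1-k_{ij})\le-\frac n2\Big[\mathbb E\,k_{12}-\frac54(N-2)\,\mathbb E\,w(Z_1)^2\Big].$$

*Proof.* For $t\in[0,1]$, let $\Phi_m(t)=\mathbb E\prod_{i<j\le m}(1-tk_{ij})$, with $\Phi_0=\Phi_1=1$. We have $\prod_{i<m}(1-tk_{im})\ge1-\sum_{i<m}k_{im}$. Integrating over $Z_m$ gives
$$\tfrac45\Phi_{m-1}\le\Phi_m\le\Phi_{m-1}\qquad(1\le m\le N).\tag{5}$$
In particular, $\Phi_N>0$.

Let $V=\prod_{3\le i<j\le N}(1-tk_{ij})$. By symmetry,
$$-\Phi_N'(t)=\frac n2\,\mathbb E\Big[k_{12}V\prod_{j\ge3}(1-tk_{1j})(1-tk_{2j})\Big]\ge\frac n2\Big(\mathbb E[k_{12}V]-2t(N-2)\,\mathbb E[k_{12}k_{13}V]\Big).$$
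By independence, $\mathbb E[k_{12}V]=\Phi_{N-2}\,\mathbb Ek_{12}$. Dropping from $V$ the factors that involve $Z_3$, and then using (5), gives
$$\mathbb E[k_{12}k_{13}V]\le\Phi_{N-3}\,\mathbb Ew^2\le\tfrac54\Phi_{N-2}\,\mathbb Ew^2 .$$
Hence $-\Phi_N'\ge\frac n2\Phi_{N-2}A(t)$, where $A(t)=\mathbb Ek_{12}-\frac52t(N-2)\mathbb Ew^2$.

We also have $-\Phi_N'\ge0$ and $\Phi_{N-2}\ge\Phi_N$. Therefore $-\Phi_N'\ge\frac n2\Phi_NA(t)$, whatever the sign of $A(t)$. Divide by $\Phi_N$ and integrate over $[0,1]$. ∎

### 3.2 The inequality

Apply Lemma 6 with $G=n/(2\theta)$ and $T=N/(10\theta)$. Then
$$G/T\le5N,\qquad T\ge4\ln(10N).$$
In this subsection, expectations of $a,b,d_1,d_2$ and functions of them are taken under the marginals of $Q$.

**Step 1: bound the product.** Let
$$k\big((x,y),(x',y')\big)=\frac\theta n\big[\tilde g(x,y')+\tilde g(x',y)\big].$$
Since $\tilde g\le g\le G$, we have $k\le1$ and $0\le W\le\prod_{i<j}(1-k_{ij})$. Also,
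$$w(x,y)=\frac\theta n\,[d_1(x)+d_2(y)]\le\frac{2\theta T}n=\frac1{5(N-1)} .$$
We apply Lemma 7, using $\mathbb Ew^2\le2(\theta/n)^2(\mathbb Ed_1^2+\mathbb Ed_2^2)$ and $(N-2)/n\le1/N$. This gives
$$\ln\mathbb EW\le\sum_{\ell=1}^2\Big(-\frac\theta2\,\mathbb Ed_\ell+\frac{5\theta^2}{4N}\,\mathbb Ed_\ell^2\Big)=-\frac\theta2\sum_{\ell=1}^2\mathbb E\Big[d_\ell-\frac{d_\ell^2}{4T}\Big].\tag{6}$$

**Step 2: a pointwise inequality.** We claim that for $d=d_1(x)$ and $a=a(x)$,
$$d-\frac{d^2}{4T}\ge1+\ln d+2\ln\frac1a-\frac1{2T}.\tag{7}$$
There are three cases.

- If $a=1$ and $d\le1$, then $d-1-\ln d\ge0\ge\frac{d^2}{4T}-\frac1{2T}$.
- If $a=1$ and $1\le d\le T$, then, using $d^2\le2(d-1)^2+2$,
$$d-1-\ln d=\int_1^d\frac{u-1}u\,du\ge\frac{(d-1)^2}{2T}\ge\frac{d^2}{4T}-\frac1{2T}.$$
- If $a<1$, then $d=T$ and the left side of (7) is $3T/4$. Since $1+\ln T\le T/4+\ln4$ and $1/a\le5N$, the right side is at most $T/4+2\ln(10N)\le3T/4$.

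The same inequality holds for $d_2$ and $b$.

**Step 3: compare with mutual information.** The functions $\tilde g/d_1$ and $\tilde g/d_2$ are bounded away from $0$ and $\infty$, and each has $Q_\otimes$-mean $1$. Apply the Donsker–Varadhan inequality to their logarithms and average the two results. This gives
$$\tfrac12\big(\mathbb E\ln d_1+\mathbb E\ln d_2\big)+\mathbb E\ln\frac1a+\mathbb E\ln\frac1b\ \ge\ \mathbb E_Q\ln g-I(Q).\tag{8}$$
Combining (6), (7) and (8),
$$\ln\mathbb EW\le-\theta\Big[1-\frac1{2T}+\mathbb E_Q\ln g-I(Q)\Big].$$
Since $1/(2T)=5\theta/N$, this is (1).

**Validity of (2).** We may assume $I(Q)<\infty$. By (1) and Markov's inequality, with probability at least $1-\delta_1$,
$$I(Q)\ge\mathbb E_Q\ln g+1+\frac{\ln(\delta_1W)}\theta-\frac{5\theta}N .$$
The function $\ln g$ takes values in an interval of length $R$. By Hoeffding's inequality, with probability at least $1-\delta_2$,
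$$\mathbb E_Q\ln g\ge\frac1N\sum_i\ln g(Z_i)-R\sqrt{\frac{\ln(1/\delta_2)}{2N}} .$$
A union bound completes the proof. ∎

## 4. Proof of Theorem 1

Write $J=J_N(P)$, $\omega=\omega_N(P)$ and $\mathbb E_\otimes=\mathbb E_{P_\otimes}$. For measurable $f\ge0$ we have $\mathbb E_\otimes[rf]\le\mathbb E_Pf$. In particular,
$$\int r(x,y)\,dP_Y(y)\le1\ \text{ for $P_X$-a.e. }x,\qquad\int r(x,y)\,dP_X(x)\le1\ \text{ for $P_Y$-a.e. }y.\tag{9}$$

### Part (a), upper bound

In (4) we have $\tau\le\omega$ and $\eta(\tau)\le\tau\ln(1/\tau)+2\tau\le3\sqrt\tau$. By (3), $(M+1)/N^2\le1+1/(2L)$. Therefore
$$C_N(P)\le J+\Big(3+\ln\Big(1+\frac1{2L}\Big)\Big)\sqrt\omega .$$

### Part (a), lower bound

If $N<6400$, then $J\le2\ln N\le160\ln N/\sqrt N$, so $C_N(P)\ge0$ suffices. Assume $N\ge6400$, and set
$$\varepsilon=\sqrt\omega+\frac{\ln N}{\sqrt N},\qquad\theta=\frac1\varepsilon,\qquad K=\frac n{4\theta},\qquad g=\max\big\{1/N,\ \min\{r,K\}\big\}.$$
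Then $\frac12\le\theta\le\sqrt N/\ln N\le N/(40\ln(10N))$. Also $1\le K\le N^2$, $R\le3\ln N$ and $\omega+1/N\le\varepsilon^2$. Let $B$ be the statistic (2) with $\delta_1=\delta_2=\delta/2$. It is $\delta$-valid. We estimate its mean and variance under $P^N$.

*The matched pairs.* Pointwise on $\{r>0\}$,
$$\ln\min\{r,N^2\}-\ln\min\{r,K\}\le\frac{\min\{r,N^2\}}K .$$
Hence
$$\mathbb E_P\ln g\ge J-\frac{N^2\omega}K\ge J-8\theta\omega\ge J-8\varepsilon .$$
The standard deviation of $N^{-1}\sum_i\ln g(Z_i)$ is at most $R/\sqrt N\le3\varepsilon$.

*The cross pairs.* Put $v=\mathbb E_\otimes g^2/n$. Since $g^2\le N^{-2}+r\min\{r,N^2\}$,
$$v\le\frac{N^{-2}+N^2\omega}n\le2\varepsilon^2 .$$
Let $h_{ij}=g(X_i,Y_j)+g(X_j,Y_i)$, and write
$$U=-\frac{\ln W}\theta=\frac1n\sum_{i<j}\psi_{ij},\qquad\psi_{ij}=-\frac n\theta\ln\Big(1-\frac{\theta h_{ij}}n\Big).$$
Because $\theta h_{ij}/n\le\frac12$, we have
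$$0\le\psi_{ij}\le h_{ij}+\frac{\theta h_{ij}^2}n\le\frac32h_{ij}.$$
By (9), $\mathbb E[h_{12}\mid Z_1]\le2(1+1/N)$ almost surely, so $\mathbb E[\psi_{12}\mid Z_1]\le4$. Also $\mathbb Eh_{12}^2\le4nv$. It follows that
$$\mathbb EU\le1+\frac1N+2\theta v\le1+5\varepsilon .$$
Terms $\psi_{ij}$ with disjoint index pairs are independent, so
$$\operatorname{Var}U\le\frac1{n^2}\Big[\frac n2\,\mathbb E\psi_{12}^2+n(N-2)\,\mathbb E[\psi_{12}\psi_{13}]\Big]\le\frac92v+\frac{16}N\le25\varepsilon^2 .$$

*Conclusion.* The three deterministic penalties in (2) are $\varepsilon\ln(2/\delta)$, then $5\theta/N\le5\varepsilon$, and finally a term at most $3\varepsilon\sqrt{\ln(2/\delta)}$. Thus $\mathbb EB\ge J-c_1(\delta)\varepsilon$, and $B$ has standard deviation at most $8\varepsilon$. By Chebyshev's inequality,
$$P^N\Big(B\ge J-\Big[c_1(\delta)+\frac8{\sqrt{1-\beta}}\Big]\varepsilon\Big)\ge\beta .$$
This proves (a).

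### Part (b)

If $r/N^2\to0$ in probability, then $\omega\to0$ and (a) applies.

Suppose that $r/N^2\to\infty$ in probability. Then $\tau\to1$, so (3) and (4) give $C_N(P)\le J-\ln(2L)+o(1)$.

For the reverse inequality, fix $\beta'\in(\beta,1)$ and put
$$\delta'=\frac\delta{\beta'},\qquad\theta=\ln\frac1{\delta'},\qquad K=\frac n{2\theta},\qquad g=\max\big\{1/N,\min\{r,K\}\big\}.$$
Let $B$ be the statistic (2) with $\delta_2=\delta'/N$ and $\delta_1=\delta'-\delta_2$. It is $\delta'$-valid for large $N$.

Under $P^N$,
$$\mathbb E(1-W)\le\theta\,\mathbb E_\otimes g\le\theta\Big(\frac1N+\mathbb E_P\min\{1,K/r\}\Big)\to0,$$
so $W\to1$ in probability. Also $\theta^{-1}\ln\delta_1\to-1$ and $R=O(\ln N)$. Therefore $B-\mathbb E_P\ln g\to0$ in probability.

The difference $\ln\min\{r,K\}-\ln\min\{r,N^2\}$ is uniformly bounded, and it equals $\ln(K/N^2)$ with probability tending to $1$. So $\mathbb E_P\ln g\ge J-\ln(2\theta)-o(1)$.

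Now report $B$ with probability $\beta'$, and report $0$ otherwise. This statistic is $\delta$-valid. It is at least $J-\ln(2\theta)-o(1)$ with probability at least $\beta'-o(1)$, which exceeds $\beta$ for large $N$. Letting $\beta'\downarrow\beta$ gives $\theta\to L$ and completes the proof. ∎

## 5. Proofs of Theorem 2 and Corollary 3

Among distributions with a given support size, the uniform one is the most likely to produce $N$ distinct samples. We need a version of this fact with Shannon entropy in place of support size.

**Lemma 8 (an entropic birthday inequality).** Let $m>N-1$ be real, and put $\lambda=\lambda(m)$ and $\kappa=N/\lambda$. Suppose $\kappa\ge\max\{4,2\ln m\}$. Let $p$ be a distribution on a countable set with $H(p)<\infty$, and let $\Delta(p)$ be the probability that $N$ independent draws from $p$ are distinct. Then
$$\ln\Delta(p)\le\ln\pi(m)+\lambda\,\big(H(p)-\ln m\big).$$

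*Proof.* Assume $\Delta(p)>0$. Let $\nu$ be $p^N$ conditioned on distinctness. It is exchangeable; let $u$ be its one-dimensional marginal. By the chain rule,
$$-\ln\Delta(p)=D(\nu\|p^N)=N\,D(u\|p)+\sum_{j=1}^{N-1}I_\nu(X_{j+1};X_1,\dots,X_j).$$

Under $\nu$, the events $\{X_i=x\}$ for $i\le N$ are disjoint. Hence $u_x\le1/N$, and the event that $X_1,\dots,X_j$ all differ from $x$ has probability $1-ju_x$. Given $X_{j+1}=x$, this event has probability $1$. By data processing,
$$I_\nu(X_{j+1};X_1,\dots,X_j)\ge-\sum_xu_x\ln(1-ju_x).$$

The function $z\mapsto-\sum_{j=1}^{N-1}\ln(1-jz)$ is convex on $[0,\frac1{N-1})$. Its tangent line at $z=1/m$ is $-\ln\pi(m)+\lambda(mz-1)$. Therefore
$$-\ln\Delta(p)\ge-\ln\pi(m)+\lambda\Big[m\sum_xu_x^2-1+\kappa D(u\|p)\Big].\tag{10}$$
It remains to show that the bracket is at least $\ln m-H(p)$.

We use the scalar inequality
$$\exp\Big(-\frac{2(e^{\ell/2}-1)}\kappa\Big)\le1-\frac\ell\kappa\qquad(\ell\le\kappa/2).\tag{11}$$
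To prove it, let $F(\ell)=2(e^{\ell/2}-1)+\kappa\ln(1-\ell/\kappa)$. Then $F(0)=0$ and $F'(\ell)=e^{\ell/2}-(1-\ell/\kappa)^{-1}$.

- For $\ell\le0$, we have $e^{\ell/2}\le(1-\ell/2)^{-1}\le(1-\ell/\kappa)^{-1}$, so $F'\le0$.
- For $0\le\ell\le\kappa/2$, we have $(1-\ell/\kappa)^{-1}\le1+2\ell/\kappa\le1+\ell/2\le e^{\ell/2}$, so $F'\ge0$.

Thus $F\ge0$, which is (11).

On the support of $p$, put $\ell_x=\ln(mp_x)\le\kappa/2$ and $f_x=2(e^{\ell_x/2}-1)$. The function $f$ is bounded. Summing $mu_x^2+p_x\ge2u_x\sqrt{mp_x}$ over $x$ gives $m\sum_xu_x^2-1\ge\mathbb E_uf$. By the Donsker–Varadhan inequality and (11), the bracket in (10) is therefore at least
$$\mathbb E_uf+\kappa D(u\|p)\ge-\kappa\ln\mathbb E_pe^{-f/\kappa}\ge-\kappa\ln\Big(1-\frac{\mathbb E_p\ell}\kappa\Big)\ge\mathbb E_p\ell=\ln m-H(p).\qquad∎$$

### Proof of Theorem 2

The upper bound follows from (4), and the statements about large $N$ follow from (3). It remains to prove the lower bound.

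Put $\lambda=\lambda(M)$ and $\kappa=N/\lambda$. By (3), $n/(2M)\le L$ and $(N-1)/M\le2L/N$. Hence $\lambda\le L/(1-2L/N)$, and the hypothesis on $N$ gives
$$\kappa\ge N/L-2\ge2\ln M+4 .$$

Let $t=\ln M-1/M$. Let $E$ be the event that $X_i=Y_i$ for all $i$ and that $X_1,\dots,X_N$ are distinct. We claim that
$$I(Q)<t\quad\Longrightarrow\quad Q^N(E)\le\pi(M).\tag{12}$$

Given (12), define $B=t$ if $E$ occurs and an independent coin of bias $\beta$ lands heads, and $B=0$ otherwise. Then $B$ is $\delta$-valid, since $\beta\pi(M)=\delta$. When $X=Y$ is uniform on $[0,1]$, we have $B=t$ with probability $\beta$. So $\sup_PC_N(P)\ge t$, as required.

To prove (12), let $q=Q(X=Y)$ and $\epsilon=1-q$. If $\epsilon\ge1/\kappa$, then (3) gives
$$Q^N(E)\le q^N\le e^{-\lambda}\le\pi(M).$$
So assume $\epsilon<1/\kappa$.

Since $I(Q)<\infty$, we have $Q\ll Q_\otimes$. By Fubini's theorem, the restriction of $Q_\otimes$ to the diagonal is carried by a countable set. Hence the law $p$ of $X$ given $X=Y$ is discrete, and $Q^N(E)=q^N\Delta(p)$.

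Put $a_x=Q_X(\{x\})$ and $b_x=Q_Y(\{x\})$. Apply data processing to the partition consisting of the points $(x,x)$ with $p_x>0$ and the rest of the square:
$$I(Q)\ge\epsilon\ln\epsilon+\sum_xqp_x\ln\frac{qp_x}{a_xb_x}=-h_2(\epsilon)+q\Big[H(p)+\sum_xp_x\ln\frac{p_x}{a_x}+\sum_xp_x\ln\frac{p_x}{b_x}\Big].$$
Since $\sum a_x\le1$ and $\sum b_x\le1$, the last two series have summable negative parts and nonnegative sums. Thus $qH(p)\le I(Q)+h_2(\epsilon)$, and in particular $H(p)<\infty$.

By Lemma 8,
$$\begin{aligned}\frac q\lambda\ln\frac{Q^N(E)}{\pi(M)}&\le\kappa q\ln q+qH(p)-q\ln M\\&\le I(Q)-\ln M+(\kappa-1)q\ln q+\epsilon\ln\frac M\epsilon .\end{aligned}$$
We have $\ln q\le-\epsilon$ and $(\kappa-1)q\ge(\kappa-1)(1-1/\kappa)\ge\kappa-2$. So the last two terms sum to at most
$$\epsilon\ln\frac{Me^{2-\kappa}}\epsilon\le Me^{1-\kappa}\le\frac1M,$$
where we used $\epsilon\ln(A/\epsilon)\le A/e$ for $A>0$. Since $I(Q)<\ln M-1/M$, this proves (12). ∎

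### Proof of Corollary 3

Let $m=\lfloor N^2/e\rfloor$. For $N\ge50$ we have $m\ge0.3674N^2$. For $0\le x\le N/m\le2.722/N$,
$$-\ln(1-x)\le x\Big(1+\frac x{2(1-x)}\Big)\le x\Big(1+\frac{1.44}N\Big).$$
Hence
$$-\ln\pi(m)\le\frac{(1-1/N)(1+1.44/N)}{0.7348}\le\frac{1.0088}{0.7348}<\ln4 .$$
Lemma 5 now gives $P^N(B>2\ln N-1)\le0.04$.

For the second claim, take $\delta=0.01$ and $\beta=0.0401$, so that $L=\ln4.01<1.389$. By (3), $880\le M\le N^2$. The hypothesis of Theorem 2 holds because $N\ge1.389(4\ln N+6)$ for $N\ge50$. When $X=Y$ is uniform, the statistic constructed above takes, with probability $0.0401$, the value
$$\ln M-\frac1M\ge2\ln N+\ln0.98-\ln2.778-\frac1{880}>2\ln N-1.05 .$$

Finally, the coin can be removed. Under any $Q$ with $Q^N(E)>0$, the relative order of $X_1,\dots,X_N$ given $E$ is uniform over the $N!$ permutations. Since $0.0401\cdot N!$ is an integer, a fixed set of that many permutations can play the role of heads. ∎

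## 6. An example, and sharpness of Theorem 1

### The Gaussian benchmark

Let $(X,Y)$ consist of $d$ independent standard normal pairs with correlation $\rho\in(-1,1)$, as in [1, 4]. Then $I=-\frac d2\ln(1-\rho^2)$. Diagonalizing each pair gives
$$\ln r=I+\frac\rho2\sum_{k=1}^d(\xi_k^2-\zeta_k^2),$$
where the $\xi_k,\zeta_k$ are independent standard normals. So $\ln r$ has variance $d\rho^2\le2I$ and fourth central moment at most $9(d\rho^2)^2\le36I^2$. Theorem 1(a) gives
$$C_N(P)=\min\{I,\,2\ln N\}+O(1+\sqrt I).$$

Now let $I\to\infty$ and fix $0<\alpha<1/2$. If $N\ge e^{(1/2+\alpha)I}$, then $r/N^2\to0$ in probability, and
$$0\le I-J_N(P)\le\frac{36I^2}{(2\alpha I)^3}\to0 .$$
Hence $C_N(P)=I+o(1)$. If instead $N\le e^{(1/2-\alpha)I}$, then $C_N(P)\le(1-2\alpha)I+O(1)$. The threshold sample size is therefore $e^{(1/2+o(1))I}$.

### Both error terms are needed

Suppose that a mixture of laws $Q^N$, each with $I(Q)\le t$, is at total variation distance less than $\beta-\delta$ from $P^N$. Then every $\delta$-valid $B$ has $P^N(B>t)<\beta$, so $C_N(P)\le t$. We apply this twice. Below, $c'>0$ is a sufficiently small constant depending on $\beta-\delta$.

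*The term $\sqrt{\omega_N}$.* Let $X=Y$ be uniform on $K\le N^2$ points, with $K$ even. Then $J_N=\ln K$ and $\omega_N=K/N^2$. Following Paninski [12], pair up the points and give the $k$th pair the masses $(1\pm\sigma_k\epsilon)/K$, where the $\sigma_k$ are independent uniform signs. Each resulting $Q$ has $I(Q)\le\ln K-\epsilon^2/2$. With $\sigma'$ an independent copy of $\sigma$, the $\chi^2$-divergence of the mixture from $P^N$ satisfies
$$1+\chi^2=\mathbb E\Big(1+\frac{2\epsilon^2}K\sum_{k=1}^{K/2}\sigma_k\sigma_k'\Big)^N\le e^{N^2\epsilon^4/K}.$$
Taking $\epsilon^2=c'\sqrt{\omega_N}$ gives $J_N-C_N\ge\frac{c'}2\sqrt{\omega_N}$.

*The term $\ln N/\sqrt N$.* Let $X=Y$ have one atom of mass $1/2$ and $N$ atoms of mass $1/(2N)$. Then $J_N=I(P)$ and $\omega_N\le2/N$. Move total mass $\epsilon=c'/\sqrt N$ evenly from the light atoms to the heavy one. The mutual information falls by at least $\epsilon\ln N$, while the $\chi^2$-divergence of the $N$-sample laws is $(1+4\epsilon^2)^N-1\le e^{4c'^2}-1$. Hence $J_N-C_N\ge c'\ln N/\sqrt N$.

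### No single statistic attains $C_N(P)$ for all $P$

Let $X$ be uniform on $(0,1]$, and let $Y=X+U_{\lceil KX\rceil}\bmod1$, where $U_1,\dots,U_K\in[0,1)$ are fixed. The law $P_U$ of $(X,Y)$ is singular with respect to the product of its marginals. So Theorem 1 gives $C_N(P_U)=2\ln N+O(1)$ for every $U$.

Now choose $U$ uniformly at random. Given values $X_1,\dots,X_N$ that lie in different cells, the $Y_i$ are independent and uniform. The mixture $\mathbb E_UP_U^N$ is therefore within total variation distance $N^2/K$ of $N$ samples from the uniform law on the square, which has zero mutual information. Hence, for every $\delta$-valid $B$ and every $K$, some $U$ satisfies
$$P_U^N(B>0)\le\delta+N^2/K .$$
So a bound attaining $C_N(P)$ must be chosen with some knowledge of $P$. In (2), this knowledge enters only through $g$ and $\theta$, and a poor choice of either cannot affect validity.
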